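\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\res}{\mathrm{Res}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sln}{\mathfrak{sl}_n}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\tp}{\mathrm{top}}

\begin{document}

\title[Linear symmetries of bigraded modified Toda]{The linear symmetries of the bigraded modified Toda hierarchy and its logarithmic extension}
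\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $(N,M)$--bigraded modified Toda hierarchy (BMTH) is known to have Virasoro symmetries that act linearly on its two tau functions. In this paper we determine all linear symmetries of the BMTH and of its extension by logarithmic flows. For the BMTH they are the currents of $\gl_{N+M}((\la^{-1}))$, the Virasoro operators $\sL_l$ with $l\geq0$, and the scalars. In particular, there is no linear string symmetry $\sL_{-1}$. For the extended hierarchy they are, up to multiplication operators, currents in two variables $(\la,w)$ together with all vector fields in these variables tangent to the line $\la=0$. The Virasoro algebra is the subalgebra of vector fields $f(\la)\pa_\la$.
\end{abstract}
\maketitle

\section{Introduction}
The modified Toda hierarchy \cite{mtoda} is the two--component first modified KP hierarchy. It has two Lax operators $L_1,L_2$ and two tau functions $\tau_0,\tau_1$. The constraints $L_1^N=L_2^M=\cL$ and $\cL(1)=0$ define the $(N,M)$--bigraded modified Toda hierarchy (BMTH). This reduction and its extension by logarithmic flows were introduced in \cite{BMTH}, and their Hamiltonian structures were found in \cite{Yang2}. The goal of this paper is to find every symmetry of these two hierarchies that acts linearly on tau functions.

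Linear symmetries are the source of Virasoro constraints. They are usually obtained from Orlov--Schulman operators \cite{OS} through the Adler--Shiota--van Moerbeke (ASvM) formula \cite{ASVM}. Yang \cite{Yang} proved this formula for modified Toda and derived Virasoro flows $\pa_{s_l}$, $l\geq-1$, for the BMTH. Guan, Wang, Zhang and Cheng \cite{GWZC} extended the formula to vertex operators that mix the two components. In the presence of logarithmic flows, Virasoro symmetries were constructed by Dubrovin and Zhang \cite{DZ} for the extended Toda hierarchy, and by Bakalov and Wheeless \cite{BW} for the extended bigraded Toda hierarchy \cite{Carlet}. Affine and Virasoro symmetries of reduced hierarchies are also familiar from representation theory \cite{DKJM,KvdL,HMS}. These works construct symmetries, but do not decide whether others exist.

We settle this question for all $N,M\geq1$. Put $n=N+M$. Theorem \ref{thm:main1} shows that, up to scalars, the linear symmetries of the BMTH come exactly from
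\[
\gl_n((\la^{-1}))\rtimes\la\C[\la]\pa_\la .
\]
It follows that the range $l\geq-1$ in \cite{Yang} must be replaced by $l\geq0$, and that no change of the action on $\tau_1$ repairs the flow $\pa_{s_{-1}}$. Our main result, Theorem \ref{thm:main2}, treats the extended BMTH. Up to multiplication operators, its linear symmetries come exactly from
\[
\gl_n((\la^{-1}))[[w]]\rtimes\big(\la\C[\la][[w]]\,\pa_\la\oplus\C[\la][[w]]\,\pa_w\big).
\]
Thus the analogues of the Virasoro operators of \cite{DZ,BW} lie in a much larger algebra, in which each of them can be multiplied by a periodic function of $w$. The classification holds on normalized formal tau functions, and no bound on the order of the operators is assumed.

Two ideas are borrowed. We study a symmetry along one--soliton solutions and then prove that a prolongation vanishes. This is modelled on the work of Hwang and Mok \cite{HM} on homogeneous spaces and on the use of Hecke curves in \cite{HR}. The variable $w$ comes from hierarchies associated with toroidal Lie algebras \cite{Billig,IT}. Related results on automorphisms of flag varieties and of the unreduced Sato Grassmannian are in \cite{Demazure,IP}.

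The paper is organized as follows. Section 2 collects the bilinear and fermionic descriptions of the BMTH. Section 3 determines its linear symmetries, and Section 4 determines those of the extended hierarchy. Section 5 contains conclusions and discussions.

\section{Bigraded modified Toda hierarchy and free fermions}
Let $\bx=(\bx^{(1)},\bx^{(2)})$ with $\bx^{(a)}=(x^{(a)}_1,x^{(a)}_2,\dots)$, and put $N_1=N$, $N_2=M$. We write $\xi(\bx^{(a)},z)=\sum_kx_k^{(a)}z^k$, and $[z]_a$ for the shift of $\bx^{(a)}$ by $(z,z^2/2,\dots)$. For $m=0,1$, let $\overline F_m$ be the space of sequences $u_m(s,\bx)$, $s\in\Z$, of formal power series in $\bx$. A tensor $u\otimes v$ means $u(s,\bx)v(s',\bx')$. A linear map is \emph{continuous} if each Taylor coefficient of the image depends on finitely many Taylor coefficients of the argument.

For $b\in\C[\la]$, define
\begin{align*}
&\Omega_b(u_0\otimes v_1)\\
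&=\res_z\,b(z^N)z^{s-s'-1}e^{\xi(\bx^{(1)}-\bx'^{(1)},z)}u_0(s,\bx-[z^{-1}]_1)v_1(s',\bx'+[z^{-1}]_1)\\
&+\res_z\,b(z^M)z^{s'-s-2}e^{\xi(\bx^{(2)}-\bx'^{(2)},z)}u_0(s+1,\bx-[z^{-1}]_2)v_1(s'-1,\bx'+[z^{-1}]_2).
\end{align*}
For pairs $u=(u_0,u_1)$ and $v=(v_0,v_1)$, set
\[
\cE_b(u,v)=\Omega_b(u_0\otimes v_1)-b(0)\,u_1\otimes v_0 .
\]
The modified Toda hierarchy is the equation $\cE_1(\tau,\tau)=0$. We call $\tau$ \emph{regular} if $\tau_m(s,0)\neq0$ for all $s$ and $m$.

We recall from \cite{mtoda} the Lax description of regular solutions. Let $\La$ be the shift in $s$, $\Delta=\La-1$ and $\Delta^*=\La^{-1}-1$. The wave functions
\begin{align*}
\psi_1&=\frac{\tau_0(s,\bx-[z^{-1}]_1)}{\tau_1(s,\bx)}z^se^{\xi(\bx^{(1)},z)}=W_1(z^s)e^{\xi(\bx^{(1)},z)},\\
\psi_2&=\frac{\tau_0(s+1,\bx-[z]_2)}{\tau_1(s,\bx)}z^se^{\xi(\bx^{(2)},z^{-1})}=W_2(z^s)e^{\xi(\bx^{(2)},z^{-1})}
\end{align*}
define dressing operators $W_1$ and $W_2$, which are power series in $\La^{-1}$ and $\La$ respectively. The Lax operators are $L_1=W_1\La W_1^{-1}$ and $L_2=W_2\La^{-1}W_2^{-1}$. The adjoint wave functions are
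\[
\psi_1^*=\frac{\tau_1(s,\bx+[z^{-1}]_1)}{\tau_0(s,\bx)}z^{-s}e^{-\xi(\bx^{(1)},z)},\quad
\psi_2^*=\frac{\tau_1(s-1,\bx+[z]_2)}{\tau_0(s,\bx)}z^{1-s}e^{-\xi(\bx^{(2)},z^{-1})}.
\]
For a pair $\Phi=(\Phi_1,\Phi_2)$, put $\langle\Phi\rangle=\sum_a\res_zz^{-1}\Phi_a(s,\bx,z)\psi_a^*(s',\bx',z)$, and let $\la$ act on $\Phi$ as $(z^N,z^{-M})$. Then $\Omega_b(\tau_0\otimes\tau_1)=\langle b\psi\rangle\,\tau_1\otimes\tau_0$ and $\langle\psi\rangle=1$. If $U_1$ and $U_2$ are Laurent series in $\La^{-1}$ and $\La$, and $U\psi=(U_1\psi_1,U_2\psi_2)$, then by \cite[Section 3]{mtoda}
\begin{equation}\label{pair}
\sum_{j\in\Z}\langle U\psi\rangle\big|_{s'=s+j,\,\bx'=\bx}\La^j=U_1\sum_{k\geq0}\La^{-k}+U_2\sum_{k\geq1}\La^k .
\end{equation}

\begin{lem}\label{lem:pair}
Let $\tau$ be a regular solution of the modified Toda hierarchy.

{\rm(i)} $\langle U\psi\rangle=0$ if and only if $U_1=U_2$ is a finite difference operator annihilating $1$.

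{\rm(ii)} If $\cE_1(u,\tau)=0$, then $u=c\tau$ with $c$ independent of $s$ and $\bx$.
\end{lem}
\begin{proof}
If \eqref{pair} vanishes, then $P=U_1\sum_{k\geq0}\La^{-k}=-U_2\sum_{k\geq1}\La^k$ is a finite operator. Multiplying on the right by $\Delta^*$ gives $U_1=U_2=-P\Delta^*$. The converse follows by applying $U_1$ to $\langle\psi\rangle=1$.

For (ii), let $\delta$ denote the variation caused by $\delta\tau=u$. Then $\cE_1(u,\tau)=\langle\delta\psi\rangle\,\tau_1\otimes\tau_0$. By (i), the operators $\delta W_a\cdot W_a^{-1}$ are equal and annihilate $1$. They can only contain $\La^0$, so they vanish. Hence $c_m=u_m/\tau_m$ satisfy
\[
c_0(s,\bx-[z^{-1}]_1)=c_0(s+1,\bx-[z]_2)=c_1(s,\bx),
\]
and so $c_0=c_1$ is constant.
\end{proof}

By (i), the constraints $L_1^N=L_2^M=\cL$, $\cL(1)=0$ of the BMTH are equivalent to
\begin{equation}\label{bmth}
\cE_b(\tau,\tau)=0,\qquad b\in\C[\la].
\end{equation}
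For a regular solution of \eqref{bmth} and any variation $\delta\tau=u$, we then have
\begin{equation}\label{var}
\cE_b(u,\tau)=\langle b\,\delta\psi\rangle\,\tau_1\otimes\tau_0 .
\end{equation}

Next we pass to fermions \cite{DKJM,KvdL}. Let $Q_1,Q_2$ be invertible symbols with $Q_1Q_2=-Q_2Q_1$. Identify $u_m$ with $\sum_su_m(s,\bx)Q_1^m(Q_2^{-1}Q_1)^s$, and let $F_m\subset\overline F_m$ consist of the finite sums of monomials. Put $p_k^{(a)}=\pa_{x_k^{(a)}}$ and $p^{(a)}_{-k}=kx_k^{(a)}$ for $k\geq1$. Let $p_0^{(a)}$ be the degree in $Q_a$, so that $p_0^{(1)}=s+m$ and $p_0^{(2)}=-s$. The fields
\begin{align*}
\theta^{(a)}(z)&=Q_az^{p_0^{(a)}}e^{\xi(\bx^{(a)},z)}e^{-\sum_{k\geq1}p_k^{(a)}z^{-k}/k},\\
\theta^{*(a)}(z)&=Q_a^{-1}z^{-p_0^{(a)}}e^{-\xi(\bx^{(a)},z)}e^{\sum_{k\geq1}p_k^{(a)}z^{-k}/k}
\end{align*}
are free fermions.

Let $H=\C[z^{\pm1}]\oplus\C[z^{\pm1}]$ and $H_+=\C[z]\oplus\C[z]$, with monomial basis $\{e_i\}$ and dual functionals $e^i$. Put $\theta(h)=\sum_a\res_zh_a(z)\theta^{(a)}(z)$. If $e_i$ is $z^r$ in the $a$-th summand, let $\theta^*(e^i)$ be the coefficient of $z^r$ in $\theta^{*(a)}(z)$. Then $\{\theta(e_i),\theta^*(e^j)\}=\delta_{ij}$. From now on $v_0=1$ denotes the vacuum. It is killed by $\theta(H_+)$ and by $\theta^*(e^i)$ for $e_i\notin H_+$. The remaining $\theta(e_i)$ create particles, and the remaining $\theta^*(e^i)$ create holes.

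Let $\la$ act on $H$ as $(z^N,z^M)$. The monomials $z^i$, $0\leq i<N_a$, give identifications
\[
H=\C^n[\la^{\pm1}],\qquad H_+=\C^n[\la],
\]
and $\pa_\la$ always refers to them. For $A=X+f\pa_\la$ with $X\in\gl_n((\la^{-1}))$ and $f\in\C[\la]$, define the continuous operators
\[
\widehat A=\sum_i:\!\theta(Ae_i)\theta^*(e^i)\!:,\qquad \Omega_A=\sum_i\theta(Ae_i)\otimes\theta^*(e^i).
\]
For $A=b(\la)$ this agrees with $\Omega_b$ above. We have $[\widehat A,\theta(h)]=\theta(Ah)$, and $[\widehat A,\widehat B]-\widehat{[A,B]}$ is a scalar. Also
\begin{equation}\label{comm}
[\widehat A\otimes1,\Omega_B]=\Omega_{AB},\qquad[1\otimes\widehat A,\Omega_B]=-\Omega_{BA}.
\end{equation}
Therefore
\begin{equation}\label{cov}
\begin{aligned}
\cE_b(\widehat Au,v)&=(\widehat A\otimes1)\cE_b(u,v)-\Omega_{Ab}(u_0\otimes v_1),\\
\cE_b(u,\widehat Av)&=(1\otimes\widehat A)\cE_b(u,v)+\Omega_{bA}(u_0\otimes v_1)
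\end{aligned}
\end{equation}
for arbitrary pairs $u,v$.

Put $J_k=\widehat{\la^k}=p^{(1)}_{Nk}+p^{(2)}_{Mk}$. By \eqref{cov} and Lemma \ref{lem:pair}(ii), a regular solution of \eqref{bmth} satisfies $J_k\tau=c_k\tau$ for $k\geq1$. Multiplication by $\exp(-\sum c_kx^{(1)}_{Nk})$ preserves \eqref{bmth} and $\cL$, and makes all $c_k$ zero. We call such a solution \emph{normalized}. Let $V_m\subset F_m$ and $\overline V_m\subset\overline F_m$ be the common kernels of the $J_k$, $k\geq1$.

The \emph{energy} is the eigenvalue of $-\widehat{\la\pa_\la}$. Its eigenspaces in $F_m$ are finite dimensional, and $\overline F_m$ is their product. An operator has \emph{degree} $d$ if it lowers the energy by $d$. The subspaces of lowest energy are
\[
V_0^{\tp}=\C v_0,\qquad V_1^{\tp}=\theta(\la^{-1}\C^n)v_0 .
\]
Put $\g=\sln[\la^{\pm1}]$, $\g_-=\la^{-1}\sln[\la^{-1}]$ and $\overline\g_-=\la^{-1}\sln[[\la^{-1}]]$. The space $V_m$ is an irreducible level one module over affine $\sln$ \cite[Lecture 9]{KR}. Hence $V_m=U(\g_-)V_m^{\tp}$. The space
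\[
K=U(\g_-)(v_0\otimes V_1^{\tp})\subset V_0\otimes V_1
\]
is graded and stable under the diagonal action of $\g$.

\begin{lem}\label{lem:dense}
A continuous linear functional that vanishes on $\tau_0\otimes\tau_1$ for all normalized regular solutions of \eqref{bmth} vanishes on $K$.
\end{lem}
\begin{proof}
For $v\in V_1^{\tp}$ the pair $(v_0,v)$ solves \eqref{bmth}. By \eqref{cov}, so does $\tau=(e^{\widehat Y}v_0,e^{\widehat Y}v)$ for $Y\in\overline\g_-$, and this pair is normalized. The value of a continuous functional on $\tau_0\otimes\tau_1$ is a polynomial in finitely many coordinates of $(Y,v)$. Since $U(\g_-)$ is spanned by powers of elements of $\g_-$, this polynomial is nonzero unless the functional vanishes on $K$.

In the same way each $\tau_m(s,0)$ is a nonzero polynomial, because $Q_1^m(Q_2^{-1}Q_1)^s\in V_m$. Countably many nonzero complex polynomials in countably many variables are simultaneously nonzero at some point. This proves the lemma.
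\end{proof}

\begin{lem}\label{lem:omega}
Let $A=X+f\pa_\la$ as above. If $\Omega_AK=0$, then $A$ is multiplication by a scalar polynomial in $\la\C[\la]$.
\end{lem}
\begin{proof}
The equation $\Omega_A(v_0\otimes V_1^{\tp})=0$ says that $A(\la^{-1}H_+)\subset H_+$. By \eqref{comm}, the hypothesis also holds for
\[
[A,B\la^{-j}]=\la^{-j}\big([X,B]-j\la^{-1}fB\big),\qquad B\in\sln .
\]
For large $j$ this matrix contains only negative powers of $\la$, so it is zero. Hence $f=0$ and $X$ is scalar, and the first inclusion gives $X\in\la\C[\la]$.
\end{proof}

\section{Linear symmetries of the bigraded modified Toda hierarchy}
A \emph{linear symmetry} of the BMTH is a pair $T=(T_0,T_1)$ of continuous linear operators on $\overline F_0$ and $\overline F_1$ such that
\begin{equation}\label{lin}
\cE_b(T\tau,\tau)+\cE_b(\tau,T\tau)=0,\qquad b\in\C[\la],
\end{equation}
for every regular solution $\tau$. In other words, $\pa_T\tau_m=T_m\tau_m$ is tangent to the set of solutions. Put
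\[
\mathfrak a=\gl_n((\la^{-1}))\rtimes\la\C[\la]\pa_\la .
\]

\begin{prp}\label{prp:exist}
Let $A=X+f\pa_\la$ with $f\in\C[\la]$. Then $\widehat A$ is a linear symmetry if and only if $f(0)=0$, that is, $A\in\mathfrak a$. It acts on the dressing operators by
\[
\pa_AW_1=(\mathcal K_A)_{\La,\leq0}\,\Delta^*W_1,\qquad\pa_AW_2=-(\mathcal K_A)_{\La,\geq1}\,\Delta^*W_2,
\]
where the subscripts select powers of $\La$, and
\[
\mathcal K_A=\sum_{j\in\Z}\frac{\Omega_A(\tau_0\otimes\tau_1)}{\tau_1\otimes\tau_0}\Big|_{s'=s+j,\,\bx'=\bx}\La^j .
\]
\end{prp}
\begin{proof}
Since $[A,b]=fb'$, \eqref{cov} shows that the left side of \eqref{lin} equals
\[
-\Omega_{fb'}(\tau_0\otimes\tau_1)=-f(0)b'(0)\,\tau_1\otimes\tau_0 .
\]
Also $\cE_1(\widehat A\tau,\tau)=-\Omega_A(\tau_0\otimes\tau_1)$. Insert this in \eqref{var} and \eqref{pair}, and separate the positive powers of $\La$ from the others.
\end{proof}

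The last assertion is the ASvM formula of \cite{Yang,GWZC} in operator form. The Virasoro operators are
\begin{equation}\label{vir}
\sL_l=\sum_{a=1}^2\frac1{2N_a}\sum_{i+j=N_al}:\!p_i^{(a)}p_j^{(a)}\!:.
\end{equation}
Since $[\sL_l,\theta^{(a)}(z)]=N_a^{-1}z^{N_al}\big(z\pa_z+\frac{N_al+1}2\big)\theta^{(a)}(z)$, we have $\sL_l=\widehat{A_l}$ with
\begin{equation}\label{Al}
A_l=-\la^{l+1}\pa_\la-\la^l\Big(\rho+\frac{l+1}2\Big),\qquad\rho=\mathrm{diag}\Big(\frac{2i+1-N_a}{2N_a}\Big)_{a=1,2;\ 0\leq i<N_a}.
\end{equation}

\begin{remark}
For $l\geq1$, the operators found in \cite{Yang} differ from $\sL_l$ by time derivatives. The flows there have the form $\pa_{s_l}\cL=\cL^{l+1}+[P_l,\cL]$ with $P_l(1)=0$. Hence $(\pa_{s_{-1}}\cL)(1)=1$, so $\pa_{s_{-1}}$ does not preserve the constraint $\cL(1)=0$. This agrees with Proposition \ref{prp:exist}.
\end{remark}

To prove that there are no other symmetries, we need three lemmas. A nilpotent matrix of rank one is written $E=e\phi$, where $e\in\C^n$, $\phi\in(\C^n)^*$ and $\phi(e)=0$. Such matrices span $\sln$. Rational functions of $\la$ are expanded at infinity.

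\begin{lem}\label{lem:sol}
Let $X=E/(\la-c)$ with $c\in\C$. Then $\widehat X^2v_0=0$. If $Y\in\overline\g_-$ and $\widehat X\widehat Yv_0$ has no component with two particles, then
\[
Y=\frac B{\la-c}+\frac{tE}{(\la-c)^2},\qquad B\in\sln,\quad B\ker\phi\subset\C e,\quad t\in\C .
\]
\end{lem}
\begin{proof}
Let $X^+$ be the part of $\widehat X$ that creates a particle and a hole. Then
\[
X^+=\theta\Big(\frac e{\la-c}\Big)\theta^*(\phi_c),
\]
where $\phi_c$ is the functional $h\mapsto\phi(h(c))$ on $H_+$. All fermions occurring in $\widehat X$ anticommute, because $\phi(e)=0$. Thus $\widehat X^2v_0=(X^+)^2v_0=0$.

The second hypothesis says that $X^+Y^+v_0=0$. Apply $\theta(h)$ with $h\in H_+$ and $\phi(h(c))=0$. We find that the negative part of $Yh$ is a multiple of $e/(\la-c)$. Taking $h\in(\la-c)\C^n$ gives $Y=B/(\la-c)+e\phi'/(\la-c)^2$ for some matrix $B$ and covector $\phi'$. Taking $h\in\ker\phi$ gives $\phi'\in\C\phi$ and $B\ker\phi\subset\C e$.
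\end{proof}

\begin{lem}\label{lem:scalar}
Let $\mathfrak M$ be a space of linear maps $V_m\to F_m$, spanned by homogeneous maps and stable under commutators with $\widehat\g_-$. If every element of $\mathfrak M$ preserves $V_m^{\tp}$, then $\mathfrak M$ consists of scalars.
\end{lem}
\begin{proof}
Let $S\in\mathfrak M$ have degree $d$. If $d<0$, then $S$ and all its iterated commutators with $\widehat\g_-$ kill $V_m^{\tp}$. Hence $S=0$.

If $d=0$, it follows that $S$ commutes with $\widehat\g_-$. This settles $m=0$. For $m=1$, write $S\theta(\la^{-1}e)v_0=\theta(\la^{-1}Ze)v_0$ with a matrix $Z$. For $E=e\phi$, the operator $\widehat{E\la^{-1}}$ kills $\theta(\la^{-1}e)v_0$, so it kills $\theta(\la^{-1}Ze)v_0$. The two--particle component gives $Ze\in\C e$. As $e$ is arbitrary, $S$ is scalar.

If $d>0$, then $S$ kills $V_m^{\tp}$. By induction, $[S,\widehat X]$ is a scalar $\ell(X)$ for $X\in\g_-$, and $\ell$ is supported on $\sln\la^{-d}$. Take $X=E/(\la-1)$. Take $v=v_0$ if $m=0$, and $v=\theta(\la^{-1}e)v_0$ if $m=1$. Since $\widehat X$ commutes with $\theta(\la^{-1}e)$, we have $\widehat X^2v=0$ and $\widehat Xv\neq0$. Then $0=S\widehat X^2v=2\ell(X)\widehat Xv$. So $\ell=0$, and $S=0$.
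\end{proof}

\begin{lem}\label{lem:fin}
Let $\beta$ be a linear operator on $\sln$ with $\beta(E)\ker\phi\subset\C e$ for all nilpotent $E=e\phi$. Then $\beta=\mathrm{ad}\,Z+t$ with $Z\in\sln$ and $t\in\C$. If $\beta(E)\in\C E$ for all such $E$, then $Z=0$.
\end{lem}
\begin{proof}
This is a known fact (cf.\ \cite{Demazure}), and we give a short argument. These operators form an $SL_n$--module containing $\C\oplus\mathrm{ad}\,\sln$. A highest weight vector $\beta$ is determined by $\beta(E_{n1})$, where $E_{ij}$ are the matrix units. This value is a traceless matrix supported in the first column and the last row.

Hence the possible weights of $\beta$ are $\epsilon_i-\epsilon_n$ and $\epsilon_1-\epsilon_j$. Only $0$ and $\epsilon_1-\epsilon_n$ are dominant, and each can occur at most once. Under the stronger hypothesis only the weight $0$ occurs.
\end{proof}

Consider the homogeneous operators on $V_0$ that, together with all their iterated commutators with $\widehat\g$, map $v_0$ into $\C v_0+\widehat\g_-v_0$. Let $\mathfrak R$ be their span.

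\begin{prp}\label{prp:rigid}
The space $\mathfrak R$ is spanned by the scalars, $\widehat\g$ and the operators $\widehat{\la^{l+1}\pa_\la}$ with $l\geq-1$.
\end{prp}
\begin{proof}
The operators $\widehat{\la^{l+1}\pa_\la}$ kill $v_0$ and normalize $\widehat\g+\C$. Thus they preserve $V_0$, and all the listed operators lie in $\mathfrak R$.

Conversely, let $T\in\mathfrak R$ have degree $d$. Subtracting a scalar or an element of $\widehat\g_-$, we may assume $Tv_0=0$. Define $\alpha:\g_-\to\g_-$ and $\ell:\g_-\to\C$ by
\[
T\widehat Xv_0=\widehat{\alpha X}v_0+\ell(X)v_0 .
\]
The operator $T_X=[T,\widehat X]-\widehat{\alpha X}-\ell(X)$ lies in $\mathfrak R$ and kills $v_0$. Let $\alpha_X,\ell_X$ be the maps attached to it. Then
\begin{equation}\label{second}
T\widehat X\widehat Yv_0=\big(\widehat X\,\widehat{\alpha Y}+\widehat{\alpha X}\,\widehat Y+\ell(Y)\widehat X+\ell(X)\widehat Y+\widehat{\alpha_XY}+\ell_X(Y)\big)v_0 .
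\end{equation}
By homogeneity, this extends to $X,Y\in\overline\g_-$.

\emph{Step 1.} Put $X=Y=E/(\la-c)$. The left side of \eqref{second} vanishes, so Lemma \ref{lem:sol} applies to $\alpha X$. By linearity,
\[
\alpha\Big(\frac B{\la-c}\Big)=\frac{\beta_c(B)}{\la-c}+\frac{\beta_c'(B)}{(\la-c)^2},\qquad B\in\sln .
\]
Since $\alpha$ has degree $d$, the coefficients of $\la^{-1}$ and $\la^{-2}$ show that $\beta_c=c^d\beta$ and $\beta'_c=c^{d+1}\beta'$. Each of $\beta,\beta'$ is zero when the corresponding exponent is negative. Lemmas \ref{lem:sol} and \ref{lem:fin} now give
\begin{equation}\label{alpha}
\alpha\Big(\frac B{\la-c}\Big)=c^d\,\frac{[Z,B]+tB}{\la-c}+c^{d+1}\frac{t'B}{(\la-c)^2}.
\end{equation}

The operator $\widehat{Z\la^d}$, $d\geq0$, produces the term containing $Z$. The operator $\widehat{\la^{d+1}\pa_\la}$, $d\geq-1$, produces $t'=-1$ and $t=-(d+1)$. Subtracting these, we may assume $Z=0$ and $t'=0$.

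\emph{Step 2.} Antisymmetrizing \eqref{second} gives
\[
\alpha_XY-\alpha_YX=\alpha[X,Y]-[\alpha X,Y]-[X,\alpha Y].
\]
For $X=B/(\la-c)$ and $Y=B'/(\la-c')$ with $c\neq c'$, this becomes
\begin{equation}\label{key}
\alpha_XY-\alpha_YX=\frac{t[B,B']}{c-c'}\Big(\frac{c^d}{\la-c'}-\frac{c'^d}{\la-c}\Big).
\end{equation}
Formula \eqref{alpha} also applies to $T_{B\la^{-k-1}}$, which has degree $d-k-1$. In particular $\alpha_{B\la^{-k-1}}=0$ for $k>d$. Consequently
\[
\alpha_XY=\frac{P_1(c,c')}{\la-c'}+\frac{P_2(c,c')}{(\la-c')^2}
\]
with matrix \emph{polynomials} $P_1,P_2$. Likewise $\alpha_YX$ has a pole only at $\la=c$.

Comparing principal parts at $\la=c'$ in \eqref{key} gives $P_2=0$ and $(c-c')P_1=tc^d[B,B']$. This polynomial identity also holds at $c'=c$, so $t=0$ and $P_1=0$. Thus $\alpha=0$, and $\alpha_X=0$ for all $X\in\g_-$.

\emph{Step 3.} Let $\mathfrak N$ be the space of elements of $\mathfrak R$ that kill $v_0$ and have $\alpha=0$. We have shown that $T\in\mathfrak N$. Step 2 also shows that $\mathfrak N+\C$ is stable under commutators with $\widehat\g_-$. By Lemma \ref{lem:scalar}, $\mathfrak N=0$.
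\end{proof}

\begin{lem}\label{lem:tan}
Let $0\neq v\in V_1^{\tp}$ and $u_m\in F_m$. Suppose that
\[
\Omega_b(u_0\otimes v+v_0\otimes u_1)=b(0)(u_1\otimes v_0+v\otimes u_0),\qquad b=1,\la .
\]
Then $u_0\in\C v_0+\widehat Yv_0$ for some $Y\in\la^{-1}\gl_n[\la^{-1}]$. If $u_0=0$, then $u_1\in V_1^{\tp}$.
\end{lem}
\begin{proof}
Write $v=\theta(\la^{-1}e)v_0$, and use a basis of $\C^n$ containing $e$. For $e_i\in H_+$, take the coefficient of the monomial $\theta^*(e^i)v$ in the second tensor factor. This gives
\[
\theta(be_i)u_0+\theta(bh_i)v_0=b(0)c_iv,
\]
with $h_i\in H$ and $c_i\in\C$ independent of $b$.

For $b=1$ we get $\theta(h)u_0=-\theta(\Pi h)v_0$ for $h\in H_+$, where $\Pi:H_+\to H/H_+$ is given by $\Pi e_i=h_i-c_i\la^{-1}e$. For $b=\la$ we get $\Pi\la=\la\Pi$. Hence $\Pi$ is multiplication by some $Y\in\la^{-1}\gl_n[\la^{-1}]$. Then $u_0-\widehat Yv_0$ is killed by $\theta(H_+)$, so it is a multiple of $v_0$.

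If $u_0=0$, take instead the coefficient of $v_0$ in the second factor. It gives $\theta(bh)v_0=b(0)u_1$ for some $h\in H$. So $u_1=\theta(h)v_0$ with $\la h\in H_+$.
\end{proof}

\begin{thm}\label{thm:main1}
Let $T_m:\overline V_m\to\overline F_m$ be continuous linear maps satisfying \eqref{lin} for all normalized regular solutions. Then
\[
T_m=c+\widehat A,\qquad m=0,1,
\]
with $c\in\C$ and $A\in\mathfrak a$. The element $A$ is unique modulo the scalar polynomials $\la\C[\la]$, which act as zero. In particular, no linear symmetry acts on $\tau_0$ as $\sL_{-1}$.
\end{thm}
\begin{proof}
Let $\sigma$ exchange the tensor factors. By Lemma \ref{lem:dense},
\begin{equation}\label{onK}
(\Omega_b-b(0)\sigma)(T_0\otimes1+1\otimes T_1)K=0 .
\end{equation}
Taking $b=\la^k$, we see that each homogeneous component of $T$ also satisfies \eqref{onK}. Let $\mathfrak S$ be the span of the homogeneous pairs $T_m:V_m\to F_m$ satisfying \eqref{onK}. By \eqref{comm}, $\mathfrak S$ is stable under commutators with $\widehat\g$. It contains $\widehat A$ for homogeneous $A\in\mathfrak a$. It also contains all pairs of scalars, and these have the required form because $J_0=m$.

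Lemmas \ref{lem:tan} and \ref{lem:scalar} have two consequences.
\begin{itemize}
\item[(a)] If $(0,T_1)\in\mathfrak S$, then $T_1$ is a scalar. Indeed, such maps preserve $V_1^{\tp}$.
\item[(b)] If $T\in\mathfrak S$ and $k\geq1$, then $J_kT_0$ is a scalar. Indeed, $J_kT_0v_0\in\C v_0$, and $J_k$ commutes with $\widehat\g$.
\end{itemize}

Let $T\in\mathfrak S$ have degree $d$. The scalar in (b) can be nonzero only for $k=-d$. So after subtracting a multiple of $J_d$ we have $T_0V_0\subset V_0$. This property passes to commutators with $\widehat\g$. It also forces the matrix $Y$ of Lemma \ref{lem:tan} to be traceless. Hence $T_0\in\mathfrak R$.

By Proposition \ref{prp:rigid}, after subtracting some $c+\widehat A$ we have $T_0=\varepsilon\widehat{\pa_\la}$, with $\varepsilon=0$ unless $d=-1$. Suppose $d=-1$. Then $T_0v_0=0$, so $T_1$ preserves $V_1^{\tp}$ and therefore kills it. For $B\in\sln$, the pair $[T,\widehat{B\la}]-\varepsilon\widehat B$ lies in $\mathfrak S$ and has zero first component. By (a), $[T_1,\widehat{B\la}]-\varepsilon\widehat B$ is a scalar. But $[T_1,\widehat{B\la}]$ kills $V_1^{\tp}\cong\C^n$, on which $\widehat B$ acts as $B$. Hence $\varepsilon=0$. In view of \eqref{Al}, this also proves the last assertion.

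By (a), every homogeneous component of $T$ now has the required form. For $d>0$ the component is $\widehat{Z_d\la^d}+t_d\widehat{\la^{d+1}\pa_\la}$, and we may take $Z_d\in\sln$. It sends $\widehat{B\la^{-d-1}}v_0$ to $\widehat{B'\la^{-1}}v_0$, where
\[
B'=[Z_d,B]-(d+1)t_dB .
\]
By continuity, $B'=0$ for all $B$ when $d$ is large. Then $t_d=0$ and $Z_d=0$. So the components add up to $c+\widehat A$ with $A\in\mathfrak a$. The equality extends from $V_m$ to $\overline V_m$ by continuity.

Finally, suppose $c+\widehat A$ vanishes on both $\overline V_m$. Then \eqref{cov} and Lemma \ref{lem:dense} give $\Omega_AK=0$, and Lemma \ref{lem:omega} gives uniqueness.
\end{proof}

\section{Extended hierarchy and its linear symmetries}
We now let the space variable move off the lattice, replacing $s$ by $s+y_0$, and we add logarithmic times $y_1,y_2,\dots$. All $y_k$ are formal variables. Put
\[
\cR=\C[[y_0,y_1,\dots]],\quad\pa_k=\pa_{y_k},\quad\cD_k=\pa_k-\la^k\pa_0,\quad w=\sum_{k\geq0}y_k\la^k .
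\]
Note that $\cD_kw=0$. Conversely, consider a series in $y$ with coefficients in a $\C[\la]$--module. If it is killed by all $\cD_k$, then it is determined by its value at $y_1=y_2=\dots=0$. It is therefore a power series in $w$.

We use the logarithmic extension \cite{BMTH,Carlet} in the following normalization. Put $\Gamma_a=\pa_0W_a\cdot W_a^{-1}$, so that $\Gamma_2-\Gamma_1$ plays the role of $2\log\cL$. For $k\geq1$, the additional flows are
\begin{equation}\label{log}
\begin{aligned}
\pa_kW_1&=\big((\Gamma_1\cL^k)_{\Delta,\leq0}-(\Gamma_2\cL^k)_{\Delta^*,\geq1}\big)W_1,\\
\pa_kW_2&=\big((\Gamma_2\cL^k)_{\Delta^*,\leq0}-(\Gamma_1\cL^k)_{\Delta,\geq1}\big)W_2 .
\end{aligned}
\end{equation}
Here $P_{\Delta,\geq1}=P_{\La,\geq1}-P_{\La,\geq1}(1)$ and $P_{\Delta^*,\geq1}=P_{\La,<0}-P_{\La,<0}(1)$. The subscript $\leq0$ denotes the complementary part.

Equations \eqref{log} say exactly that the two operators $U_a=\pa_kW_a\cdot W_a^{-1}-\Gamma_a\cL^k$ coincide and annihilate $1$. Moreover $b\cD_k\psi_a=U_ab(\cL)\psi_a$. Define
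\[
\cG_{b,k}(u,v)=\cE_b(\pa_ku,v)-\cE_{b\la^k}(\pa_0u,v).
\]
Lemma \ref{lem:pair} and \eqref{var} hold with coefficients in $\cR$. They show that the extended BMTH is equivalent to
\begin{equation}\label{ext}
\cE_b(\tau,\tau)=0,\qquad\cG_{b,k}(\tau,\tau)=0,\qquad b\in\C[\la],\quad k\geq1,
\end{equation}
for pairs $\tau_m\in\overline F_m[[y]]$ that are regular at $y=0$. We extend $\cE_b$ and $\cG_{b,k}$ $\cR$--linearly in $b$.

A \emph{linear symmetry} of the extended BMTH is a pair $T$ of continuous $\C$--linear operators on $\overline F_m[[y]]$ such that $T\tau$ solves the linearization of \eqref{ext} at every regular solution $\tau$. Such operators may have infinite order in the $\pa_k$. A solution is \emph{normalized} if $\tau_m\in\overline V_m[[y]]$.

We need some test solutions. For $\chi,\chi'\in\cR$ we have
\begin{equation}\label{leib}
\cG_{b,k}(\chi u,\chi'v)=\chi\chi'\cG_{b,k}(u,v)+\chi'\cE_{b\cD_k\chi}(u,v).
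\end{equation}
So $\chi\tau$ is a solution whenever $\tau$ is a solution and $\chi$ is invertible. Let $\kappa\in\sln$ act on the two summands of $H$ as $(1/N,-1/M)$, and put
\[
q_k=\widehat{\kappa\la^k}=\frac1Np^{(1)}_{Nk}-\frac1Mp^{(2)}_{Mk},\qquad k\geq0 .
\]
If $\tau^\circ$ is a normalized regular solution of \eqref{bmth}, then by \eqref{cov} both
\begin{equation}\label{test}
\tau=\tau^\circ\qquad\text{and}\qquad\tau=\exp\Big(\sum_{k\geq0}y_kq_k\Big)\tau^\circ
\end{equation}
are normalized solutions of \eqref{ext}.

\begin{lem}\label{lem:first}
On $\overline V_m[[y]]$, every linear symmetry has the form
\begin{equation}\label{form}
T_m=c+\eta+\widehat A,\qquad\eta=\sum_{j\geq0}\eta_j\pa_j,
\end{equation}
where $c,\eta_j\in\cR$, $A\in\mathfrak a[[y]]$, and $\eta(w)=\sum_j\eta_j\la^j\in\C[\la][[y]]$.
\end{lem}
\begin{proof}
Let $\tau$ be a normalized solution, $h$ a linear form in $y$, and $\chi=1+th$ with $t\in\C$. By \eqref{leib},
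\[
\chi^{-1}T(\chi\tau)=T\tau+\frac t{1+th}[T,h]\tau
\]
solves the linearized equations at $\tau$. The coefficients of $t$ and $t^2$ show that $u=[T,h]\tau$ and $hu$ both do. By \eqref{leib} again,
\[
\cE_{b\cD_kh}([T,h]\tau,\tau)=0 .
\]
Taking $h=y_k$ gives $\cE_b([T,y_k]\tau,\tau)=0$ for $k\geq1$. Now take $k=1$ and $b=1$, with $h=y_0$ and with $h=y_0+y_1$. Subtracting gives $\cE_1([T,y_0]\tau,\tau)=0$. By Lemma \ref{lem:pair}(ii), each $S=[T,y_j]$ satisfies $S\tau\in\cR\tau$.

We claim that $S$ is multiplication by an element of $\cR$. First let $S^\circ$ be a continuous pair, independent of $y$, with $S^\circ\tau^\circ\in\C\tau^\circ$ for all normalized regular $\tau^\circ$. By Theorem \ref{thm:main1}, $S^\circ=c+\widehat A$. Since $\cE_1(S^\circ\tau^\circ,\tau^\circ)=0$, we get $\Omega_AK=0$. So $S^\circ$ is a scalar by Lemma \ref{lem:omega}.

Apply this to the Taylor coefficients in $y$ of the map $\tau^\circ\mapsto S(\chi\tau^\circ)$, for invertible $\chi\in\cR$. Such $\chi$ span $\cR$. Hence $S$ acts only on the variables $y$, through a continuous operator on $\cR$. Write
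\[
Se^{\sum y_k\zeta_k}=P(y;\zeta)e^{\sum y_k\zeta_k}.
\]
By continuity, each Taylor coefficient of $P$ in $y$ is a polynomial in $\zeta$. The second solution in \eqref{test} gives $P(y;q)\tau^\circ\in\cR\tau^\circ$. So every coefficient of $P(y;q)$ is a scalar operator on $\overline V_0$.

On the other hand, the vectors $\delta_{s,s_0}\exp\sum_{k\geq1}t_k(x^{(1)}_{Nk}-x^{(2)}_{Mk})$ lie in $\overline V_0$. They are joint eigenvectors of $q_0,q_1,\dots$, with eigenvalues $(\frac1N+\frac1M)(s_0,t_1,t_2,\dots)$. No nonzero polynomial vanishes at all these points. Hence $P$ is independent of $\zeta$, which proves the claim.

Put $\eta_j=[T,y_j]$. Since $\eta_jv_0=T_0(y_jv_0)-y_jT_0v_0$, continuity shows that each monomial in $y$ occurs in only finitely many $\eta_j$. So $\eta$ is a continuous derivation and $\eta(w)\in\C[\la][[y]]$. The operator $T-\eta$ commutes with all $y_j$, so it is $\cR$--linear. Evaluate it on the first solution in \eqref{test}, and apply Theorem \ref{thm:main1} to each Taylor coefficient in $y$. This gives \eqref{form}.
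\end{proof}

\begin{lem}\label{lem:var}
Let $T$ have the form \eqref{form}, with $A=X+f\pa_\la$. Then \eqref{lin} holds on every solution of \eqref{ext}, and
\begin{equation}\label{master}
\cG_{b,k}(T\tau,\tau)+\cG_{b,k}(\tau,T\tau)=\cE_{br_k}(\pa_0\tau,\tau)-\Omega_{G_kb}(\tau_0\otimes\tau_1),
\end{equation}
where
\[
r_k=\cD_k(\eta(w))+k\la^{k-1}f,\qquad G_k=\cD_kX+(\cD_kf)\pa_\la .
\]
\end{lem}
\begin{proof}
Equation \eqref{lin} follows from Proposition \ref{prp:exist} and the Leibniz rule. In \eqref{master}, the term $c$ contributes nothing by \eqref{leib}. The term $\eta$ contributes
\[
\eta\big(\cG_{b,k}(\tau,\tau)\big)+\sum_j\cE_{b\cD_k\eta_j}(\pa_j\tau,\tau)=\cE_{b\cD_k(\eta(w))}(\pa_0\tau,\tau),
\]
where we used \eqref{ext}.

For $\widehat A$, use \eqref{cov}, $[A,b]=fb'$ and $f|_{\la=0}=0$. The variation of $\cE_b(\pa_j\tau,\tau)$ is
\[
(\widehat A\otimes1+1\otimes\widehat A)\cE_b(\pa_j\tau,\tau)-\cE_{fb'}(\pa_j\tau,\tau)-\Omega_{(\pa_jA)b}(\tau_0\otimes\tau_1).
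\]
Take this expression for $(j,b)=(k,b)$ and subtract it for $(j,b)=(0,b\la^k)$. The first terms cancel by \eqref{ext}. The second terms leave $\cE_{k\la^{k-1}fb}(\pa_0\tau,\tau)$. In the third terms we have the operator identity
\[
\pa_kA-(\pa_0A)\circ\la^k=G_k-k\la^{k-1}\pa_0f .
\]
The last summand is a scalar polynomial divisible by $\la$, so it contributes zero by \eqref{ext}.
\end{proof}

\begin{thm}\label{thm:main2}
Let $c\in\cR$ and
\[
X\in\gl_n((\la^{-1}))[[w]],\qquad f\in\la\C[\la][[w]],\qquad g\in\C[\la][[w]].
\]
Substitute $w=\sum_{k\geq0}y_k\la^k$, and define $\eta_j\in\cR$ by
\[
\sum_{j\geq0}\eta_j\la^j=g-f\sum_{k\geq1}ky_k\la^{k-1}.
\]
Then
\begin{equation}\label{T}
T=c+\sum_{j\geq0}\eta_j\pa_j+\widehat{X+f\pa_\la}
\end{equation}
is a linear symmetry of the extended $(N,M)$--BMTH. Conversely, every linear symmetry coincides on $\overline V_0[[y]]$ and $\overline V_1[[y]]$ with an operator \eqref{T}. Modulo multiplication by elements of $\cR$, the operators \eqref{T} have the commutation relations of the operators
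\[
X(\la,w)+f(\la,w)\pa_\la+g(\la,w)\pa_w .
\]
\end{thm}
\begin{proof}
For an operator \eqref{form}, put $g=\eta(w)+f\pa_\la w$, where $\pa_\la w=\sum ky_k\la^{k-1}$. If $\cD_kf=0$, then $r_k=\cD_kg$. For the operator \eqref{T} we therefore have $G_k=0$ and $r_k=0$. It is a linear symmetry by Lemma \ref{lem:var}.

Conversely, a linear symmetry has the form \eqref{form} by Lemma \ref{lem:first}. Evaluate \eqref{master} with $b=1$ on the first solution in \eqref{test}. By Lemmas \ref{lem:dense} and \ref{lem:omega}, every Taylor coefficient of $G_k$ is a scalar polynomial in $\la\C[\la]$. Hence $\cD_kf=0$, and $\cD_kX=0$ modulo $\la\C[\la][[y]]$. So $f$ is a series in $w$, and so is $X$ modulo $\la\C[\la][[y]]$. The latter space acts as zero on $\overline V_m[[y]]$, and we may assume $G_k=0$.

Now \eqref{master} gives $\cE_{r_k}(\pa_0\tau,\tau)=0$ for all normalized solutions. Suppose $r_k\neq0$. Let $r(\la)\neq0$ be its coefficient at a monomial in $y$ of lowest total degree. For the second solution in \eqref{test}, the coefficient of this monomial is
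\[
0=\cE_r(q_0\tau^\circ,\tau^\circ)=-\Omega_{\kappa r}(\tau_0^\circ\otimes\tau_1^\circ).
\]
By Lemmas \ref{lem:dense} and \ref{lem:omega}, the matrix $\kappa r$ is scalar, which is false. Thus $\cD_kg=r_k=0$ for all $k$, and $g$ is a series in $w$.

Finally, modulo $\cR$ the operators \eqref{T} commute as the operators $\eta+X+f\pa_\la$ do. By the chain rule, the latter act on vector functions of $(\la,w)$ as $X+f\pa_\la+g\pa_w$.
\end{proof}

We now make the vector fields explicit. From here on, $s$ denotes the continuous variable $s+y_0$, so that $\pa_0=\pa_s$. In \eqref{vir} we accordingly put $p_0^{(1)}=s+m$ and $p_0^{(2)}=-s$.

\begin{cor}\label{cor:vir}
For $l\geq0$, the operators
\[
\sL^{\rm ext}_l=\sL_l+\sum_{k\geq1}y_k\Big(k\pa_{y_{k+l}}+\frac1N\pa_{x^{(1)}_{N(k+l)}}-\frac1M\pa_{x^{(2)}_{M(k+l)}}\Big)
\]
are linear symmetries of the extended BMTH, and $[\sL^{\rm ext}_l,\sL^{\rm ext}_k]=(l-k)\sL^{\rm ext}_{l+k}$. More generally, let $\varphi$ be a smooth function of period $1$, and expand
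\[
\varphi\Big(s+\sum_{k\geq1}y_k\la^k\Big)=\sum_{r\geq0}\varphi_r\la^r .
\]
Then $\sum_r\varphi_r\sL^{\rm ext}_{l+r}$ and $\sum_r\varphi_r\pa_{l+r}$ are linear symmetries. They correspond to the vector fields $-\varphi(w)\la^{l+1}\pa_\la$ and $\varphi(w)\la^l\pa_w$.
\end{cor}
\begin{proof}
In \eqref{T}, take $X+f\pa_\la=A_l+w\kappa\la^l$, $g=0$ and $c=\frac12\delta_{l0}(\frac1N+\frac1M)y_0^2$. The terms $y_0q_l+c$ shift the zero modes in \eqref{vir} as stated, and the remaining terms give $\sL^{\rm ext}_l$. The commutation relations follow from those of the $\sL_l$ and from $[\sL_l,q_k]=-kq_{k+l}$.

For $\sum_r\varphi_r\sL^{\rm ext}_{l+r}$, the data $X$, $f$ and $\eta(w)$ are multiplied by $\varphi(w)$. The only exception is a term of $X$ in $\la\C[\la][[y]]$, which contributes zero to \eqref{master}. The last family is the case $X=0$, $f=0$, $g=\varphi(w)\la^l$.
\end{proof}

Lemma \ref{lem:var} uses only the Leibniz rule in $y_0$. Since $\varphi$ is periodic, Corollary \ref{cor:vir} therefore also holds for tau functions that are smooth in $s\in\mathbb R$.

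\medskip
\noindent{\bf Example:} For $N=M=1$, the first two operators acting on $\tau_m$ are
\begin{align*}
\sL_0^{\rm ext}&=\frac{(s+m)^2+s^2}2+\sum_{k\geq1}\Big((kx_k^{(1)}+y_k)\pa_{x_k^{(1)}}+(kx_k^{(2)}-y_k)\pa_{x_k^{(2)}}+ky_k\pa_{y_k}\Big),\\
\sL_1^{\rm ext}&=(s+m)\pa_{x_1^{(1)}}-s\pa_{x_1^{(2)}}\\
&\quad+\sum_{k\geq1}\Big((kx_k^{(1)}+y_k)\pa_{x_{k+1}^{(1)}}+(kx_k^{(2)}-y_k)\pa_{x_{k+1}^{(2)}}+ky_k\pa_{y_{k+1}}\Big).
\end{align*}
The choice $\varphi(w)=e^{2\pi\mathbf iw}$ gives a symmetry outside the Virasoro algebra,
\[
e^{2\pi\mathbf is}\Big(\sL_0^{\rm ext}+2\pi\mathbf iy_1\sL_1^{\rm ext}+(2\pi\mathbf iy_2-2\pi^2y_1^2)\sL_2^{\rm ext}+\cdots\Big).
\]

\section{Conclusions and Discussions}
Proposition \ref{prp:exist} and Theorem \ref{thm:main1} give all linear symmetries of the $(N,M)$--BMTH. They contain the Virasoro symmetries of \cite{Yang} with $l\geq0$ and exclude $l=-1$. Theorem \ref{thm:main2} gives all linear symmetries of the extended hierarchy. Each of them has order at most one in the space variable and the logarithmic times. Modulo currents, they form the algebra of vector fields on the $(\la,w)$--plane tangent to $\la=0$. This line corresponds to the eigenvalue selected by the constraint $\cL(1)=0$. Corollary \ref{cor:vir} gives explicit operators, including the Virasoro subalgebra.

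Both classifications concern formal tau functions and hold modulo operators that vanish on the normalized spaces. They do not cover symmetries that are nonlinear in $\tau_0,\tau_1$. It would be interesting to find the solutions fixed by the larger algebra of Theorem \ref{thm:main2}, and to relate this algebra to the Poisson structures of \cite{Yang2}.

\end{document}
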